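# The phase transition for extremes of stationary regularly varying random fields over arbitrary index sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over hypercubes of $\mathbb Z^k$, the maxima of a stationary stable or max-stable random field grow at the iid rate unless the field is conservative. We determine all sequences of index sets, in $\mathbb Z^k$ and in every countable group, for which this phase transition holds. They are the sets which, along subsequences and up to a negligible part, have positive density in Følner sets. More precisely, the supremum of the extremal indices of conservative fields equals the proportion of sites that cannot be covered in this way. Applied to balls, this characterizes the finitely generated groups on which the decomposition of Sarkar and Roy differs from the Hopf decomposition. We also locate the transition for self-similar index sets, which include the balls of hyperbolic groups. For both classes of index sets we obtain the limit of the exceedances of every stable field, with no mixing or anti-clustering assumption.

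**Keywords:** Extremes, Regular variation, Extremal index, Stable and max-stable random fields, Long memory, Amenability

**MSC Classification:** 60G70, 60G60, 60G52, 37A40, 20F67

## 1. Introduction

Let $X=(X_t)_{t\in\mathbb Z^k}$ be a stationary regularly varying random field observed on a finite set $\Lambda_n$. Its extremes are summarized by the maximum and by the point random field of exceedances,
$$M_n=\max_{t\in\Lambda_n}|X_t|,\qquad N_n=\sum_{t\in\Lambda_n}\varepsilon_{X_t/a_n},$$
where $|\Lambda_n|\,\mathbb P(|X_0|>a_n)\to1$. Building on Davis and Hsing [DH] and Basrak and Segers [BS], Wu and Samorodnitsky [WS] and Basrak and Planinić [BP] obtained Poisson cluster limits over hyperrectangles. Stehr and Rønn-Nielsen [SRN] treated unions of convex bodies. Passeggeri and Wintenberger [PW] went on to irregular index sets, and showed that the clusters then depend on the local shape of $\Lambda_n$. These results assume mixing and anti-clustering, under which the extremal index is positive. They describe short memory but do not say where it ends.

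For hypercubes, it ends at a phase transition discovered by Samorodnitsky [S]; see [RoS] for $k>1$ and [DK] for max-stable fields. If $X$ is $\alpha$-stable or max-stable, with spectral tail field $\Theta$, then
$$M_n/a_n\xrightarrow{\ \mathbb P\ }0\quad\Longleftrightarrow\quad\sum_t|\Theta_t|^\alpha=\infty\ \text{ a.s.}\tag{1}$$
The right-hand side says that $X$ is generated by a conservative action.

Sarkar and Roy [SR] found that (1) fails over the balls of a free group. They showed that every nonsingular action of a finitely generated group splits into a degenerate and a nondegenerate part, according to the growth of the maxima over balls. This raises two problems. For which groups does the splitting differ from the Hopf decomposition? When it differs, where does its boundary lie? Athreya, Mj and Roy [AMR, Question 1.1] asked for conditions under which a conservative action has iid-like maxima, and treated boundary actions with Patterson–Sullivan measures. For general actions of a free group, [SR] gives limits of maxima only along subsequences, and the point process limit there requires a dissipative action.

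Our main result determines the range of validity of (1) for arbitrary index sets in an arbitrary countable group. Every sequence $(\Lambda_n)$ has a locally convergent subsequence. For a locally convergent sequence we prove the identity
$$\sup_{X\text{ conservative}}\ \limsup_{n\to\infty}\theta_X(\Lambda_n)\;=\;\inf_{(F_n)}\ \limsup_{n\to\infty}\frac{|\Lambda_n\setminus F_n|}{|\Lambda_n|}.$$
Here $\theta_X(\Lambda_n)$ is the extremal index of the stable field $X$ over $\Lambda_n$, and $(F_n)$ ranges over Følner sequences with $|F_n|=O(|\Lambda_n|)$. Hence (1) holds for all stable fields exactly when the right-hand side vanishes. For balls this answers the first problem. In $\mathbb Z^k$ it shows that (1) holds on every set of positive density, and fails on the primes and on the space-time grids that motivate [PW].

Our second result addresses the other problem. Let $\Xi$ be the limit of $\Lambda_n$ seen from a uniformly chosen site. Under a self-similarity condition on the index sets, the transition is obtained by restricting the sum in (1) to $\Xi$. Moreover $N_n$ converges to an explicit cluster process for every stable field. We verify the condition for balls in all groups with a contracting element and purely exponential growth, where $\Xi$ is a random horoball. This covers all nonsingular actions of hyperbolic groups, of mapping class groups, and of the CAT($-1$) groups with finite Bowen–Margulis measure studied in [AMR].

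The closest precedent for the horoball criterion is geometric. Sullivan [Su] related conservativity of a boundary action to negligible growth of the quotient space; see [GKN] for free groups and [CGYZ] for groups with contracting elements. In our setting this corresponds to the fields built from a coset space. Among our tools, local limits and mass transport come from [BeS, AL], and their use for tail fields follows Planinić [P]. Limits of balls viewed as infinite invariant measures appear in [FMW]. Our extremal examples combine rank-one constructions with the weakly wandering sets of Hajian and Kakutani [HK].

Section 2 fixes the notation and the two conditions on the index sets. Section 3 studies local limits, Section 4 states the main results, and Section 5 applies them. Proofs are gathered in Sections 6 to 8.

## 2. Preliminaries, notation and main assumptions

Throughout, $G$ is a countably infinite group with identity $e$. It acts on its subsets by left translation and on $\mathbb R^G$ by $(gx)_t=x_{g^{-1}t}$. Stationarity means that $gX\overset d=X$ for all $g$. The index sets $\Lambda_n\subset G$ are finite and nonempty, with $|\Lambda_n|\to\infty$. We write $W\uparrow G$ for a limit along increasing finite sets that contain $e$ and exhaust $G$.

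### 2.1 Spectral tail fields

A real stationary field $X$ is regularly varying with index $\alpha>0$ if $\mathbb P(u^{-1}X\in\cdot)/\mathbb P(|X_e|>u)$ converges as $u\to\infty$, in the usual finite-dimensional sense, to a measure $\nu$ on $\mathbb R^G\setminus\{0\}$ which is homogeneous of order $-\alpha$. The tail measure $\nu$ is $\sigma$-finite and invariant, and $\nu(|x_e|>1)=1$; see [DHS].

The tail field $Y$ has as its law the restriction of $\nu$ to $\{|x_e|>1\}$. The spectral tail field is $\Theta=Y/|Y_e|$. By homogeneity, for measurable $\Phi\ge0$,
$$\int\Phi(x)\mathbf 1\{x_e\ne0\}\,\nu(dx)=\int_0^\infty\mathbb E[\Phi(r\Theta)]\,\alpha r^{-\alpha-1}dr.\tag{2}$$
We write
$$S(x)=\{t:|x_t|>1\},\qquad S=S(Y),\qquad\|x\|_{A,\alpha}=\Big(\sum_{t\in A}|x_t|^\alpha\Big)^{1/\alpha}.$$
We call $X$ *conservative* if $\|\Theta\|_{G,\alpha}=\infty$ a.s. For a finite set $\Lambda$ we put
$$\theta(\Lambda)=\theta_X(\Lambda)=|\Lambda|^{-1}\,\nu\Big(\max_{t\in\Lambda}|x_t|>1\Big)\in(0,1].$$

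### 2.2 Stable fields

Let $\nu$ be invariant and homogeneous of order $-\alpha$, with $\nu(|x_e|>1)=1$. Let $(\zeta_i)$ be a Poisson process with intensity $\nu$.

- If $\nu$ is carried by $[0,\infty)^G$, then $X_t=\max_i\zeta_{i,t}$ is a max-stable field.
- If $\nu$ is symmetric and $\alpha<2$, then $X_t=\lim_{\delta\to0}\sum_i\zeta_{i,t}\mathbf 1\{|\zeta_{i,t}|>\delta\}$ is a symmetric $\alpha$-stable field.

Up to a scale factor, all stationary $\alpha$-Fréchet max-stable and symmetric $\alpha$-stable fields arise in this way [dH, ST]. They are regularly varying with tail measure $\nu$, and we take $a_n=|\Lambda_n|^{1/\alpha}$. Such a field is conservative in our sense exactly when the nonsingular action generating it is conservative [R, SR, DK].

We fix $\alpha$ and one of the two classes, and call its members *stable fields*. The following is a form of the single large jump principle used in [S, ReS, SR]. It shows that $\theta(\Lambda_n)$ plays the role of the extremal index.

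**Proposition 1.** *Let $X$ be a stable field, $y>0$, and let $f\ge0$ be Lipschitz with compact support in $\mathbb R\setminus\{0\}$. Then*
$$\mathbb P(M_n\le a_ny)=e^{-\theta(\Lambda_n)y^{-\alpha}}+o(1),$$
$$\mathbb E\,e^{-N_n(f)}=\exp\Big(-\int\big(1-e^{-\sum_{t\in\Lambda_n}f(x_t/a_n)}\big)\nu(dx)\Big)+o(1).$$

### 2.3 Local limits of the index set

Let $\mathcal K$ be the space of nonempty subsets of $G$, with the product topology. It is covered by the compact open sets $\{A:t\in A\}$, $t\in G$.

For a finite set $\Lambda$, let $\Xi_\Lambda=U^{-1}\Lambda$ with $U$ uniform on $\Lambda$. We write $\Xi_n=U_n^{-1}\Lambda_n$. The sequence $(\Lambda_n)$ *converges locally* to $\Xi$ if $\Xi_n\xrightarrow{d}\Xi$. By compactness this always holds along some subsequence, and we call any such $\Xi$ a *local limit*. Condition $(\mathcal D^\Lambda)$ of [PW] asks that the part of $\Xi_n$ lying above the origin have a purely atomic limit law. We impose no such restriction.

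The measure $\mu_n=|\Lambda_n|^{-1}\sum_{g\in G}\varepsilon_{g\Lambda_n}$ on $\mathcal K$ is invariant, and its restriction to $\{e\in A\}$ is the law of $\Xi_n$. Under local convergence, $\mu_n$ therefore converges vaguely to an invariant measure $\mu$ whose restriction to $\{e\in A\}$ is the law of $\Xi$. All these random sets are taken independent of $Y$.

A *cluster functional* is a measurable map $H:\mathbb R^G\times\mathcal K\to[0,1]$ with three properties. It is invariant under the diagonal action, it depends only on the restriction of $x$ to $S(x)\cap A$, and it vanishes when this set is empty. Inserting $1=\sum_{t\in\Lambda}\mathbf 1\{|x_t|>1\}/|S(x)\cap\Lambda|$ and shifting each term gives
$$\frac1{|\Lambda|}\int H(x,\Lambda)\,\nu(dx)=\mathbb E\,\frac{H(Y,\Xi_\Lambda)}{|S\cap\Xi_\Lambda|},\qquad\text{in particular}\qquad\theta(\Lambda)=\mathbb E\,\frac1{|S\cap\Xi_\Lambda|}.\tag{3}$$

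### 2.4 Conditions $(\mathcal F^\Lambda)$ and $(\mathcal S^\Lambda)$ on the index set

A sequence of nonempty finite sets $(F_n)$ is *Følner* if $|F_ns\,\triangle\,F_n|/|F_n|\to0$ for every $s\in G$. The group is amenable if and only if such a sequence exists. Define
$$\Delta=\inf\Big\{\limsup_{n\to\infty}\frac{|\Lambda_n\setminus F_n|}{|\Lambda_n|}\ :\ (F_n)\text{ Følner},\ \sup_n\frac{|F_n|}{|\Lambda_n|}<\infty\Big\},$$
with $\Delta=1$ if there is no admissible $(F_n)$.

**Condition $(\mathcal F^\Lambda)$:** *Every subsequence of $(\Lambda_n)$ has a further subsequence for which $\Delta=0$.*

**Condition $(\mathcal S^\Lambda)$:** *For every $\epsilon>0$ there are $C<\infty$ and sets $\Lambda_n'\supset\Lambda_n$ with $|\Lambda_n'|\le C|\Lambda_n|$ such that the following holds. For every finite $W$, all $n\ge n_0(W)$ and all $m\ge m_0(n,W)$, one can couple $U_n$ with a random element $V$ of $\Lambda_m$ and an event $\mathcal G$ so that:*

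- *$\mathbb P(\mathcal G)\ge1-\epsilon$, and $\mathbb P(V=t,\mathcal G)\le C/|\Lambda_m|$ for all $t$;*
- *on $\mathcal G$, we have $U_n^{-1}\Lambda_n\subset V^{-1}\Lambda_m$ and $V^{-1}\Lambda_m\cap W\subset U_n^{-1}\Lambda_n'$.*

In words, $\Lambda_m$ contains many translates of $\Lambda_n$, and near a typical point of such a translate it is not much larger than the translate. Both conditions pass to subsequences.

**Example 1.** Let $\Lambda_n=\mathcal C\times\{1,\dots,n\}\subset\mathbb Z^3$, where $\mathcal C$ is a finite set of stations, as in [PW]. Then $\Xi=(\mathcal C-c)\times\mathbb Z$ with $c$ uniform on $\mathcal C$. Condition $(\mathcal S^\Lambda)$ holds with $\Lambda_n'=\Lambda_n$: give $V$ the same station as $U_n$ and an independent uniform time.

**Example 2.** The Cantor sets $\Lambda_n=\{\sum_{i<n}\epsilon_i3^i:\epsilon_i\in\{0,1\}\}$ satisfy $(\mathcal S^\Lambda)$. One obtains $V$ from $U_n$ by adding independent higher digits. Their local limit has no atoms.

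## 3. Density properties

Assume that $(\Lambda_n)$ converges locally to $\Xi$, with invariant measure $\mu$. Among countable unions of invariant Borel sets of finite $\mu$-measure, choose one, $\mathcal P$, that maximizes $\mathbb P(\Xi\in\mathcal P)$. Put
$$q=\mathbb P(\Xi\notin\mathcal P),\qquad\mu_0=\mu(\,\cdot\setminus\mathcal P).$$

**Proposition 2.**

(I) *We have $\Delta\le q$.*

(II) *For every Borel set $E$ with $\mu_0(E)<\infty$, we have $\inf_{h\in G}\mu_0(E\cap hE)=0$.*

(III) *If $G=\mathbb Z^k$, then $q$ is the probability that $\Xi$ has density zero.*

The next result describes when a cluster cut by $\Xi$ is finite. Define the *spectral cluster field*
$$Q_t=\frac{\Theta_t\,\mathbf 1\{t\in\Xi\}}{\|\Theta\|_{\Xi,\alpha}},$$
with $Q=0$ when $\|\Theta\|_{\Xi,\alpha}=\infty$. We use the convention $1/\infty=0$.

**Proposition 3.** *Let $X$ be stationary and regularly varying.*

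(I) *Almost surely, $|S\cap\Xi|<\infty$ if and only if $\|\Theta\|_{\Xi,\alpha}<\infty$. The same holds with $G$ in place of $\Xi$.*

(II) *Almost surely on $\{\Xi\in\mathcal P\}$, $|S\cap\Xi|<\infty$ implies $|S|<\infty$.*

(III) *Suppose that $\Lambda_n'\supset\Lambda_n$, that $|\Lambda_n'|\le C|\Lambda_n|$, and that $(\Xi_n,U_n^{-1}\Lambda_n')\xrightarrow{d}(\Xi,\Xi')$. Then almost surely $|S\cap\Xi|<\infty$ implies $|S\cap\Xi'|<\infty$.*

(IV) *For every cluster functional $H$,*
$$\mathbb E\,\frac{H(Y,\Xi)}{|S\cap\Xi|}=\int_0^\infty\mathbb E[H(rQ,\Xi)]\,\alpha r^{-\alpha-1}dr.$$

In particular, $X$ is conservative if and only if $S$ is a.s. infinite.

## 4. Main results

### 4.1 The phase transition

**Theorem 4.**

(1) *For any index sets, any conservative stationary regularly varying field and any $y>0$,*
$$\limsup_{n\to\infty}\mathbb P(M_n>a_ny)\le\Delta\,y^{-\alpha}.$$

(2) *If $(\Lambda_n)$ converges locally, then*
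$$\sup\Big\{\limsup_{n\to\infty}\theta_X(\Lambda_n):X\text{ a conservative stable field}\Big\}=\Delta=q.$$

**Corollary 5.** *For an arbitrary sequence of index sets, the following are equivalent.*

(i) *Condition $(\mathcal F^\Lambda)$ holds.*

(ii) *$M_n/a_n\to0$ in probability for every conservative stationary regularly varying field.*

(iii) *The equivalence (1) holds for every stable field.*

On a non-amenable group no sequence of index sets satisfies $(\mathcal F^\Lambda)$. In fact a single field violates (1) for all of them.

**Theorem 6.** *The group $G$ is non-amenable if and only if, for every $\epsilon\in(0,1)$, there is a conservative stable field with $\theta(\Lambda)\ge1-\epsilon$ for every finite nonempty $\Lambda\subset G$.*

### 4.2 Cluster point random field without anti-clustering

**Theorem 7.** *Assume that $(\Lambda_n)$ converges locally to $\Xi$ and satisfies $(\mathcal F^\Lambda)$ or $(\mathcal S^\Lambda)$. Then, for every stable field,*
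$$\theta(\Lambda_n)\to\theta^\Lambda:=\mathbb E\,\frac1{|S\cap\Xi|}=\mathbb E\max_{t\in G}|Q_t|^\alpha,\qquad\mathbb P(M_n\le a_ny)\to e^{-\theta^\Lambda y^{-\alpha}},\quad y>0.$$
*Moreover, on $\mathbb R\setminus\{0\}$,*
$$N_n\xrightarrow{\ d\ }\sum_{i\ge1}\ \sum_{t:\,Q_{i,t}\ne0}\varepsilon_{\Gamma_i^{-1/\alpha}Q_{i,t}},$$
*where the $Q_i$ are iid copies of $Q$, independent of the points $(\Gamma_i)$ of a unit rate Poisson process on $(0,\infty)$.*

**Theorem 8.** *Assume $(\mathcal S^\Lambda)$ and let $X$ be a stable field. Exactly one of the following holds.*

(i) *$\|\Theta\|_{\Xi,\alpha}=\infty$ a.s. for every local limit $\Xi$, and $M_n/a_n\to0$ in probability.*

(ii) *$\mathbb P(\|\Theta\|_{\Xi,\alpha}<\infty)>0$ for every local limit $\Xi$, and $\liminf_n\theta(\Lambda_n)>0$.*

**Remark 1.** Local convergence alone is not enough in Theorem 7. For $\Lambda_n=\{n,2n,\dots,n^2\}$ and a constant field $X_t=Z$, we have $\theta(\Lambda_n)=1/n$, whereas $\Xi=\{0\}$ gives $\theta^\Lambda=1$. Unlike in Corollary 5, we do not claim that the conditions of Theorem 7 are necessary.

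## 5. Applications

### 5.1 Index sets in $\mathbb Z^k$

Let $P\subset\mathbb N^k$ have positive lower density and let $\Lambda_n=P\cap[1,n]^k$. Taking $F_n=[1,n]^k\cap\mathbb Z^k$ gives $\Delta=0$. So (1) holds, however irregular $P$ is.

Suppose instead that $\Lambda_n\subset P$, where $P$ has upper Banach density zero, as do the primes and the squares. Then $|P\cap F_n|=o(|F_n|)$ for every Følner sequence, so $\Delta=1$ along every subsequence. There are thus conservative stable fields with $\limsup_n\theta(\Lambda_n)$ arbitrarily close to $1$.

**Example 3** (Continuing Example 1). Here $\Xi$ has density zero, so (1) fails. By Theorem 7, every stationary max-stable field on $\mathbb Z^3$ nevertheless has an extremal index over $\Lambda_n$, equal to
$$\frac1{|\mathcal C|}\sum_{c\in\mathcal C}\mathbb E\,\frac{\sup_{t\in(\mathcal C-c)\times\mathbb Z}\Theta_t^\alpha}{\sum_{t\in(\mathcal C-c)\times\mathbb Z}\Theta_t^\alpha}.$$
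The ratio is read as $0$ when the series diverges.

### 5.2 Balls in finitely generated groups

Let $B_r$ be the ball of radius $r$ for a word metric on $G$. The growth is *purely exponential* if, for some $v>0$ and $c<\infty$,
$$c^{-1}e^{vr}\le|B_r|\le c\,e^{vr},\qquad r\ge0.\tag{4}$$
The degenerate–nondegenerate decomposition of [SR] coincides with the Hopf decomposition for all actions exactly when (1) holds over $\Lambda_n=B_n$ for all symmetric stable fields.

**Corollary 9.** *The two decompositions coincide for all nonsingular actions of $G$ if and only if $(B_n)$ satisfies $(\mathcal F^\Lambda)$. In particular:*

(1) *They coincide if $G$ has polynomial growth.*

(2) *If $G$ has subexponential growth, (1) holds for all stable fields along a set of radii of density one.*

(3) *They differ for some action if $G$ is non-amenable, or if the growth is purely exponential.*

The lamplighter group $\mathbb Z_2\wr\mathbb Z$ is amenable and has purely exponential growth for its standard generators [LPP]. So amenability is not the dividing line for balls. The criterion is geometric, and we do not reduce it in general to a property of the growth function.

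### 5.3 Groups with a contracting element

Let $G$ act properly by isometries on a geodesic metric space $(\mathbb X,d)$ with base point $o$. Put $|g|=d(o,go)$ and $B_r=\{g:|g|\le r\}$.

A set $\mathsf A\subset\mathbb X$ is *$K$-contracting* if every geodesic at distance at least $K$ from $\mathsf A$ has a nearest-point projection to $\mathsf A$ of diameter at most $K$. An element $\gamma$ is *contracting* if $j\mapsto\gamma^jo$ is a quasi-isometric embedding with contracting image.

**Theorem 10.** *Assume that $G$ is not virtually cyclic, contains a contracting element, and satisfies (4). Then $\Lambda_n=B_n$ satisfies $(\mathcal S^\Lambda)$. Hence, for every stable field, Theorem 8 applies, and Theorem 7 applies along every locally convergent sequence of radii.*

The assumptions hold for word metrics on non-elementary hyperbolic and relatively hyperbolic groups [Y]. They also hold for mapping class groups acting on Teichmüller space [M, ABEM], and in case (3) below. In the following cases there is no need to extract an unspecified subsequence. We write $b_\xi(g)=\lim_{y\to\xi}\big(d(go,y)-d(o,y)\big)$.

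**Proposition 11.**

(1) *For a word metric on a non-elementary hyperbolic group, there is $p\ge1$ such that $(B_n)$ converges locally along each residue class modulo $p$.*

(2) *For the free group on $k\ge2$ free generators, $(B_n)$ converges locally to $\{g:b_\xi(g)\le J\}$. Here $\xi$ is uniform on the boundary, $J$ is independent of $\xi$, and $\mathbb P(J\ge j)=(2k-1)^{-j}$ for integers $j\ge0$.*

(3) *Let $G$ be a non-elementary discrete group of isometries of a proper CAT($-1$) space, with non-arithmetic length spectrum and finite Bowen–Margulis measure. Then $(B_n)$ converges locally to $\{g:b_\xi(g)\le J\}$. Here $\xi$ follows the normalized Patterson–Sullivan measure, and $J$ is an independent exponential variable whose rate is the critical exponent $v$.*

Thus on a free group $M_n/a_n$ and $N_n$ converge for *every* stationary stable field. The maxima are iid-like if and only if, with positive probability, $|\Theta_t|^\alpha$ is summable over a random horoball.

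## 6. Proofs in Sections 2 and 3

### 6.1 Proof of Proposition 1

Let $Z_t$ and $Z_t'$ be the terms of largest and second largest modulus among $(\zeta_{i,t})_i$. Then $\mathbb P(|Z_e'|>u)=O(u^{-2\alpha})$. We also have $\mathbb P(|X_e-Z_e|>u)=o(u^{-\alpha})$. This is trivial in the max-stable case and is shown in [ST, Section 1.4] in the other. A union bound gives
$$a_n^{-1}\max_{t\in\Lambda_n}\big(|Z_t'|+|X_t-Z_t|\big)\xrightarrow{\ \mathbb P\ }0.$$
For each $\delta>0$, the number of $t\in\Lambda_n$ with $|Z_t|>\delta a_n$ has mean at most $\delta^{-\alpha}$. Hence
$$N_n(f)-\sum_i\sum_{t\in\Lambda_n}f(\zeta_{i,t}/a_n)\xrightarrow{\ \mathbb P\ }0,\qquad a_n^{-1}\Big(M_n-\max_{i,\,t\in\Lambda_n}|\zeta_{i,t}|\Big)\xrightarrow{\ \mathbb P\ }0.$$
For the Poisson process both formulas hold exactly. The functions $y\mapsto e^{-\theta y^{-\alpha}}$, $0\le\theta\le1$, are equicontinuous on $(0,\infty)$, and the result follows. ∎

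### 6.2 Proof of Proposition 2

(I) We may assume that $q<1$. Let $0<\epsilon<1-q$. Choose an invariant set $E$ with $\mu(E)<\infty$ and $\mathbb P(\Xi\notin E)\le q+\epsilon$. Then $\mu(E)>0$. Choose compact open sets $E_j$ with $\mu(E_j\triangle E)\to0$, and put
$$F_{n,j}=\{t\in G:t^{-1}\Lambda_n\in E_j\}.$$
Note that $F_{n,j}s=\{t:t^{-1}\Lambda_n\in s^{-1}E_j\}$. By vague convergence, as $n\to\infty$,
$$\frac{|F_{n,j}|}{|\Lambda_n|}\to\mu(E_j),\qquad\frac{|F_{n,j}s\,\triangle\,F_{n,j}|}{|\Lambda_n|}\to\mu(s^{-1}E_j\triangle E_j),\qquad\frac{|\Lambda_n\setminus F_{n,j}|}{|\Lambda_n|}\to\mathbb P(\Xi\notin E_j).$$
As $j\to\infty$, these limits tend to $\mu(E)$, $0$ and $\mathbb P(\Xi\notin E)$. If $j(n)\to\infty$ slowly enough, then $(F_{n,j(n)})$ is admissible and shows that $\Delta\le q+\epsilon$.

(II) An invariant set of positive measure meets $\{e\in A\}$ in positive measure, because the translates of $\{e\in A\}$ cover $\mathcal K$. By maximality of $\mathcal P$, no invariant set has finite positive $\mu_0$-measure. Hence $L^2(\mu_0)$ contains no nonzero invariant function.

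We now use the argument of Alaoglu and Birkhoff. The closed convex hull of $\{\mathbf 1_{hE}:h\in G\}$ in $L^2(\mu_0)$ has a unique element of minimal norm. This element is invariant, so it is $0$. Taking scalar products with $\mathbf 1_E$ gives the claim.

(III) By Wiener's ergodic theorem, the density $\rho(A)=\lim_r|A\cap[-r,r]^k|/(2r+1)^k$ exists $\mu$-a.e. and is invariant. It is integrable by Fatou's lemma, so it vanishes a.e. outside $\mathcal P$. On an invariant set of finite measure, $\rho$ is the conditional expectation of $\mathbf 1\{0\in A\}$ given the invariant $\sigma$-field. It is positive there by the first sentence of the proof of (II). ∎

### 6.3 Proof of Proposition 3

**Lemma 12.** *Let $G$ preserve a $\sigma$-finite measure $\lambda$. For measurable $\phi\ge0$ put $\Sigma\phi(\omega)=\sum_g\phi(g^{-1}\omega)$. Let $H\ge0$ be invariant and vanish outside $\{0<\Sigma\phi<\infty\}$. Then, for all measurable $\psi\ge0$,*
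$$\int H\psi\,d\lambda=\int H\phi\,\frac{\Sigma\psi}{\Sigma\phi}\,d\lambda.$$
*In particular, if $\psi$ is integrable, then $\Sigma\psi<\infty$ a.e. on $\{0<\Sigma\phi<\infty\}$.*

**Proof.** Write $H\psi=\sum_gH\psi\,\phi(g^{-1}\cdot)/\Sigma\phi$ and change variables in each term. For the last claim, take $H=\mathbf 1\{0<\Sigma\phi<\infty\}$. This gives finiteness a.e. where $H\phi>0$, and invariance extends it to $\{H=1\}$. ∎

We apply the lemma to $\lambda=\nu\otimes\mu$ and $\phi(x,A)=\mathbf 1\{|x_e|>1,\,e\in A\}$. Then $(Y,\Xi)$ has law $\phi\lambda$, and $\Sigma\phi=|S(x)\cap A|$.

(I) One implication is obvious. For the other, note that $m(x,A)=\sup_{t\in A}|x_t|$ is invariant, and put
$$\psi_j=|x_e|^\alpha\,\mathbf 1\{e\in A,\ 2^j<m\le2^{j+1}\},\qquad j\ge0.$$
By (2),
$$\int\psi_j\,d\lambda=\int_0^\infty\mathbb P\big(2^j<r\,m(\Theta,\Xi)\le2^{j+1}\big)\,\frac{\alpha\,dr}r\le\alpha\log2.$$
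If $|S\cap\Xi|<\infty$, then $1<m(Y,\Xi)<\infty$. So $\|Y\|^\alpha_{\Xi,\alpha}=\Sigma\psi_j(Y,\Xi)$ for some $j$, and this is a.s. finite by Lemma 12. The same proof applies to the invariant measure $\mu=\varepsilon_G$.

(II) Let $E$ be invariant with $\mu(E)<\infty$. The function $\psi=\mathbf 1\{|x_e|>1,\,A\in E\}$ is integrable, and $\Sigma\psi=|S(x)|\,\mathbf 1\{A\in E\}$. Apply Lemma 12.

(III) Consider the space of pairs $A\subset A'$ with $A'\ne\emptyset$. The invariant measures $|\Lambda_n|^{-1}\sum_g\varepsilon_{(g\Lambda_n,g\Lambda_n')}$ give mass at most $C$ to $\{e\in A'\}$. Let $\mu'$ be a vague limit point. It is invariant, and its restriction to $\{e\in A\}$ is the law of $(\Xi,\Xi')$. Apply Lemma 12 to $\nu\otimes\mu'$, with the same $\phi$ and the integrable function $\psi=\mathbf 1\{|x_e|>1,\,e\in A'\}$.

(IV) Let $\psi=|x_e|^\alpha\mathbf 1\{e\in A\}$, so that $\Sigma\psi=\|x\|_{A,\alpha}^\alpha$. By (I) and invariance, $\Sigma\phi$ and $\Sigma\psi$ are a.e. finite together on $\{\Sigma\phi\ge1\}$, and this set contains $\{H>0\}$. Lemma 12 applied to $H/\Sigma\psi$, followed by (2), gives
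$$\mathbb E\,\frac{H(Y,\Xi)}{|S\cap\Xi|}=\int\frac{H\psi}{\Sigma\psi}\,d\lambda=\int_0^\infty\mathbb E\,\frac{H(r\Theta,\Xi)}{\|\Theta\|^\alpha_{\Xi,\alpha}}\ \alpha r^{-\alpha-1}dr.$$
Replacing $r$ by $r/\|\Theta\|_{\Xi,\alpha}$ inside the expectation concludes the proof. ∎

## 7. Proofs in Section 4

### 7.1 A family of conservative fields

Let $\kappa$ be an invariant measure on $\mathcal K$ with $\kappa(e\in A)=1$. Let $\nu$ be the image of $\alpha r^{-\alpha-1}dr\otimes\kappa$ under $(r,A)\mapsto r\mathbf 1_A$, symmetrized in the sum-stable case. Denote the resulting stable field by $X^\kappa$. Its set $S$ is distributed as $\kappa$ restricted to $\{e\in A\}$. So $X^\kappa$ is conservative if $\kappa$ is carried by infinite sets.

Given $h_1,h_2,\ldots\in G$, define
$$T_0=\{e\},\qquad T_j=T_{j-1}\cup h_jT_{j-1},\qquad R_j=T_{j-1}^{-1}\{h_j,h_j^{-1}\}T_{j-1},\qquad R=\bigcup_{j\ge1}R_j.$$
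Note that $|R_j|\le2\cdot4^{j-1}$.

**Lemma 13.** *If $e\notin R$, then $(T_j)$ converges locally. The associated invariant measure $\kappa$ defines a conservative field $X^\kappa$ with $S\subset\{e\}\cup R$ a.s.*

**Proof.** Since $e\notin R_j$, the union defining $T_j$ is disjoint. Thus $u_j=h_j^{\epsilon_j}\cdots h_1^{\epsilon_1}$, with iid fair bits $\epsilon_i$, is uniform on $T_j$. We have
$$u_j^{-1}T_j=u_{j-1}^{-1}T_{j-1}\ \cup\ u_{j-1}^{-1}h_j^{\pm1}T_{j-1},$$
where the sign depends on $\epsilon_j$. These sets have $2^j$ elements and increase to a subset of $\{e\}\cup R$. ∎

### 7.2 Proof of Theorem 4

(1) For finite sets $F$ and $W\ni e$, and for $u>0$,
$$\mathbf 1\Big\{\max_{t\in F}|X_t|>u\Big\}\le\sum_{t\in F}\frac{\mathbf 1\{|X_t|>u\}}{|\{s\in F\cap tW:|X_s|>u\}|}.$$
Let $(F_n)$ be Følner with $|F_n|\le C|\Lambda_n|$. All but $o(|F_n|)$ points $t\in F_n$ satisfy $tW\subset F_n$. Also $\mathbb P(|Y_s|=1)=0$ for every $s$, by homogeneity. Stationarity and regular variation therefore give
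$$\limsup_n\mathbb P\Big(\max_{t\in F_n}|X_t|>a_ny\Big)\le Cy^{-\alpha}\,\mathbb E\,\frac1{|S\cap W|}.$$
The right-hand side tends to $0$ as $W\uparrow G$, because $S$ is infinite. A union bound over $\Lambda_n\setminus F_n$ proves (1). If there is no admissible $(F_n)$, use the union bound over $\Lambda_n$.

(2) Combining (1) with Proposition 1 and letting $y\to\infty$ shows that the supremum is at most $\Delta$. By Proposition 2 (I), $\Delta\le q$. It remains to show that the supremum is at least $q$. We may assume that $q>0$.

Fix $\epsilon>0$. We choose $h_1,n_1,h_2,n_2,\dots$ in turn. At step $j$ put
$$D_j=\{e\}\cup\bigcup_{i<j}\Lambda_{n_i}^{-1}\Lambda_{n_i},\qquad W_j=T_{j-1}D_j,\qquad E_j=\{A:A\cap W_j\ne\emptyset\}.$$
By Proposition 2 (II), we can choose $h_j$ with
$$\mu_0(E_j\cap h_j^{-1}E_j)=\mu_0(E_j\cap h_jE_j)<\min(q,\ \epsilon8^{-j}).\tag{5}$$

Let $u=s^{-1}ht\in R_j$, where $s,t\in T_{j-1}\subset W_j$ and $h=h_j^{\pm1}$. By invariance and (5),
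$$\mathbb P(\Xi\notin\mathcal P,\ u\in\Xi)=\mu_0(s\in A,\ ht\in A)\le\mu_0(E_j\cap hE_j)<\epsilon8^{-j}.\tag{6}$$
Moreover $u\notin D_j$. Otherwise $ht=su$ would lie in $W_j\cap hW_j$. Then $E_j\cap hE_j$ would contain $\{ht\in A\}$, which has $\mu_0$-measure $q$, contradicting (5). Hence
$$R_j\cap D_j=\emptyset.\tag{7}$$

Summing (6) over the steps made so far shows that $\Xi$ misses $R_1\cup\dots\cup R_j$ with probability at least $q-\epsilon$. This union is finite. By local convergence we can choose $n_j>n_{j-1}$ such that $\Xi_{n_j}$ misses it with probability at least $q-2\epsilon$. This completes step $j$.

By (7), $e\notin R$, so Lemma 13 provides a conservative field. For $i>j$ we have $\Xi_{n_j}\subset\Lambda_{n_j}^{-1}\Lambda_{n_j}\subset D_i$. So $\Xi_{n_j}$ always misses $R_i$, again by (7). By (3), for every $j$,
$$\theta(\Lambda_{n_j})\ge\mathbb P(S\cap\Xi_{n_j}=\{e\})\ge\mathbb P(\Xi_{n_j}\cap R=\emptyset)\ge q-2\epsilon.\qquad∎$$

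### 7.3 Proof of Corollary 5

Theorem 4 (1), applied along subsequences, shows that (i) implies (ii).

A stable field that is not conservative satisfies $\theta(\Lambda)\ge\mathbb E[1/|S|]>0$ for all $\Lambda$, by (3). With Proposition 1, this shows that (ii) implies (iii).

Assume (iii). Then $\theta(\Lambda_n)\to0$ for all conservative stable fields. By Theorem 4 (2), $\Delta=0$ along every locally convergent subsequence, which gives (i). ∎

### 7.4 Proof of Theorem 6

If $G$ is amenable, then $\theta(F_n)\to0$ for every conservative stable field and every Følner sequence, by Corollary 5.

Let $G$ be non-amenable. By Kesten's theorem [K], some symmetric probability on $G$ acts by convolution on $\ell^2(G)$ with norm less than $1$. Taking convolution powers, we obtain symmetric probabilities $p_j$ of norm at most $\epsilon8^{-j}$. Let the $h_j$ be independent with laws $p_j$. For fixed $s,t\in G$ and finite $\Lambda$,
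$$\mathbb P\big(s^{-1}h_j^{\pm1}t\in\Xi_\Lambda\big)=\frac1{|\Lambda|}\sum_hp_j(h)\,\big|\Lambda s^{-1}h\cap\Lambda t^{-1}\big|\le\epsilon8^{-j}.$$
Since $T_{j-1}$ is independent of $h_j$, summation gives $\mathbb P(\Xi_\Lambda\cap R=\emptyset)\ge1-\epsilon$.

This event is contained in $\{e\notin R\}$, so the bound persists when we condition on $\{e\notin R\}$. Let $\kappa$ be the average of the measures of Lemma 13 under the conditional law of $(h_j)$. Then $X^\kappa$ is conservative, and $\theta(\Lambda)\ge1-\epsilon$ for every $\Lambda$ by (3). ∎

### 7.5 Proof of Theorem 7

The main step is to show that a cluster which is small near the origin has no distant part. For $L\ge1$, let
$$\mathcal B_{n,W}=\{|S\cap\Xi_n\cap W|\le L,\ \ S\cap\Xi_n\not\subset W\}.$$
These events decrease as $W$ increases. We claim that
$$\beta:=\lim_{W\uparrow G}\limsup_{n\to\infty}\mathbb P(\mathcal B_{n,W})=0.\tag{8}$$

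**Step 1: (8) holds under $(\mathcal F^\Lambda)$.** Theorem 4 (2) gives $q=0$, so $\Xi\in\mathcal P$ a.s. Then, by Proposition 3 (II),
$$\beta\le\lim_{W\uparrow G}\mathbb P(|S\cap\Xi\cap W|\le L,\ S\not\subset W)=\mathbb P(|S\cap\Xi|\le L,\ |S|=\infty)=0.$$

**Step 2: (8) holds under $(\mathcal S^\Lambda)$.** Fix $\epsilon>0$, take $C$ and $\Lambda_n'$ from the condition, and put $\Xi_n'=U_n^{-1}\Lambda_n'$. By a diagonal argument, we can restrict $n$ to a subsequence along which two things hold. First, $\liminf_n\mathbb P(\mathcal B_{n,W})\ge\beta$ for every $W$. Second, $(\Xi_n,\Xi_n')\xrightarrow{d}(\Xi,\Xi')$.

Fix $W$ and $L'\ge1$, take $n$ large and then $m$ large. Realize $(U_n,V,\mathcal G)$ independently of $Y$, and put $\Xi^*=V^{-1}\Lambda_m$. Suppose that $\mathcal B_{n,W}\cap\mathcal G$ occurs and that $|S\cap\Xi_n'\cap W|\le L'$. The two inclusions in $(\mathcal S^\Lambda)$ give
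$$|S\cap\Xi^*\cap W|\le L'\qquad\text{and}\qquad S\cap\Xi^*\cap\Lambda_n^{-1}\Lambda_n\not\subset W.$$
On $\mathcal G$, the law of $\Xi^*$ is at most $C$ times that of $\Xi_m$. Hence
$$\begin{aligned}\mathbb P(\mathcal B_{n,W})\le\epsilon&+\mathbb P\big(|S\cap\Xi_n\cap W|\le L,\ |S\cap\Xi_n'\cap W|>L'\big)\\&+C\,\mathbb P\big(|S\cap\Xi_m\cap W|\le L',\ S\cap\Xi_m\cap\Lambda_n^{-1}\Lambda_n\not\subset W\big).\end{aligned}$$
For fixed $n$, the last event depends on $\Xi_m$ only through a fixed finite window. Letting $m\to\infty$ and then $n\to\infty$, we get
$$\begin{aligned}\beta\le\epsilon&+\mathbb P\big(|S\cap\Xi\cap W|\le L,\ |S\cap\Xi'\cap W|>L'\big)\\&+C\,\mathbb P\big(|S\cap\Xi\cap W|\le L',\ S\cap\Xi\not\subset W\big).\end{aligned}$$
As $W\uparrow G$, the last event eventually fails, whether $S\cap\Xi$ is finite or infinite. Therefore
$$\beta\le\epsilon+\mathbb P(|S\cap\Xi|\le L,\ |S\cap\Xi'|>L').$$
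By Proposition 3 (III), the probability on the right tends to $0$ as $L'\to\infty$. As $\epsilon$ is arbitrary, (8) follows.

**Step 3: conclusion.** Let $H$ be a cluster functional and put $\Phi(A)=H(Y,A)/|S\cap A|$. Then
$$|\Phi(\Xi_n)-\Phi(\Xi_n\cap W)|\le L^{-1}+\mathbf 1_{\mathcal B_{n,W}}.$$
For fixed $W$ we have $\mathbb E\Phi(\Xi_n\cap W)\to\mathbb E\Phi(\Xi\cap W)$. Also $\Phi(\Xi\cap W)\to\Phi(\Xi)$ a.s. as $W\uparrow G$. By (8), it follows that $\mathbb E\Phi(\Xi_n)\to\mathbb E\Phi(\Xi)$. With (3) and Proposition 3 (IV), this reads
$$\frac1{|\Lambda_n|}\int H(x,\Lambda_n)\,\nu(dx)\to\mathbb E\,\frac{H(Y,\Xi)}{|S\cap\Xi|}=\int_0^\infty\mathbb E[H(rQ,\Xi)]\,\alpha r^{-\alpha-1}dr.\tag{9}$$
The choice $H=\mathbf 1\{S(x)\cap A\ne\emptyset\}$ gives the limit of $\theta(\Lambda_n)$. Proposition 1 then gives the limit law of $M_n/a_n$.

Now let $f$ be as in Proposition 1 and vanish on $[-\delta,\delta]$. Apply (9) to $H=1-\exp(-\sum_{t\in A}f(\delta x_t))$. By Proposition 1 and homogeneity,
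$$-\log\mathbb E\,e^{-N_n(f)}\to\int_0^\infty\mathbb E\Big[1-e^{-\sum_tf(rQ_t)}\Big]\alpha r^{-\alpha-1}dr.$$
This identifies the Laplace functional of the stated cluster process. That process is locally finite, since $\sum_t|Q_t|^\alpha\le1$. ∎

### 7.6 Proof of Theorem 8

By Theorem 7, the limit points of $\theta(\Lambda_n)$ are the numbers $\mathbb E[1/|S\cap\Xi|]$, where $\Xi$ is a local limit. In view of Propositions 1 and 3 (I), it suffices to prove the following. If $\eta:=\mathbb P(|S\cap\Xi|<\infty)>0$ for one local limit $\Xi$, then $\mathbb P(|S\cap\tilde\Xi|<\infty)>0$ for every local limit $\tilde\Xi$.

Apply $(\mathcal S^\Lambda)$ with $\epsilon=\eta/4$, and restrict $n$ to a subsequence along which $(\Xi_n,\Xi_n')\xrightarrow{d}(\Xi,\Xi')$. By Proposition 3 (III), there is $L'$ with $\mathbb P(|S\cap\Xi'|\le L')>\eta/2$. Given $W$, fix a large $n$ with $\mathbb P(|S\cap\Xi_n'\cap W|\le L')>\eta/2$. For all large $m$, the coupling gives
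$$\eta/4\le\mathbb P\big(\mathcal G,\ |S\cap V^{-1}\Lambda_m\cap W|\le L'\big)\le C\,\mathbb P(|S\cap\Xi_m\cap W|\le L').$$
Let $m\to\infty$ along the subsequence defining $\tilde\Xi$, and then let $W\uparrow G$. We obtain $\mathbb P(|S\cap\tilde\Xi|\le L')\ge\eta/(4C)$. ∎

## 8. Proofs in Section 5

### 8.1 Proof of Corollary 9

The equivalence is Corollary 5. If $|B_{n+1}|/|B_n|\to1$ along a sequence of radii, the corresponding balls are Følner.

In polynomial growth this holds along all radii, since $|B_n|\sim c'n^D$ by the theorems of Gromov and Pansu [Pa]. In subexponential growth, the nonnegative numbers $\log(|B_{n+1}|/|B_n|)$ have Cesàro limit $0$. They therefore tend to $0$ along a set of density one. The non-amenable case is Theorem 6.

Finally assume (4), and let $\mu$ be the invariant measure of a local limit $\Xi$ of the balls. Each $\Xi_n$ is connected in the Cayley graph and $|\Xi_n|\to\infty$, so $\Xi$ is infinite. The field $X^\mu$ is thus conservative; it is an analogue of the boundary examples of [SR, AMR]. Along the subsequence defining $\Xi$,
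$$|B_r|\,\theta(B_r)=\mu(A\cap B_r\ne\emptyset)=\lim_n\frac{|B_{n+r}|}{|B_n|}\ge c^{-2}e^{vr}\ge c^{-3}|B_r|.$$
So (1) fails for $X^\mu$. ∎

### 8.2 Proof of Theorem 10

We use the existence of independent contracting elements [Y, Section 2], in the following form. There are $K>0$, elements $\gamma_1,\gamma_2,\gamma_3$ of infinite order, and $K$-contracting subsets $\mathsf A_i$ of the orbit $Go$, such that
$$o\in\mathsf A_i,\qquad\gamma_i\mathsf A_i=\mathsf A_i,\qquad\operatorname{diam}\pi_i(\mathsf A_j)\le K\quad(i\ne j).$$
Here $\pi_i$ denotes nearest-point projection to $\mathsf A_i$. Replacing the $\gamma_i$ by powers, we assume that $|\gamma_i|>16K$. The next lemma is a variant of the extension lemma of [Y].

**Lemma 14.** *For all $u,z\in G$ there is $\gamma\in\{\gamma_1,\gamma_2,\gamma_3\}$ with the following property. Whenever $|g|\le|u|-8K$, every geodesic from $go$ to $u\gamma zo$ passes within $10K$ of $uo$.*

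**Proof.** We start with two observations, valid for any choice of nearest points.

(a) *If $d(\pi_iy,\pi_iy')>K$, then every geodesic $[y,y']$ passes within $2K$ of $\pi_iy$ and of $\pi_iy'$.* Indeed, the geodesic must come within $K$ of $\mathsf A_i$. Let $p$ be its first such point. Either $p=y$, or the segment $[y,p]$ has a projection of diameter at most $K$. In both cases $d(p,\pi_iy)\le2K$, and the claim for $y'$ is symmetric. It follows that $d(\pi_iy,\pi_iy')\le d(y,y')+4K$ for all $y,y'$.

(b) *For each $y$, we have $d(o,\pi_iy)>7K$ for at most one index $i$.* Let $i\ne j$, and let $p$ be the first point of a geodesic $[y,o]$ within $K$ of $\mathsf A_i\cup\mathsf A_j$. Say $p$ is within $K$ of a point $p'\in\mathsf A_i$. Then $d(\pi_jy,\pi_jp)\le K$ by contraction, $d(\pi_jp,\pi_jp')\le5K$ by (a), and $d(\pi_jp',o)\le K$. So $d(o,\pi_jy)\le7K$.

By (b), we can choose $i$ such that both $u^{-1}o$ and $zo$ project to $\mathsf A_i$ within $7K$ of $o$. Put $\gamma=\gamma_i$ and $y=u^{-1}go$. We have
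$$d(y,u^{-1}o)=|g|\le d(u^{-1}o,\mathsf A_i)-K.$$
So a geodesic from $u^{-1}o$ to $y$ stays at distance at least $K$ from $\mathsf A_i$, and $d(o,\pi_iy)\le8K$.

The point $\gamma zo$ projects within $7K$ of $\gamma o$, hence at distance more than $K$ from $\pi_iy$. By (a), every geodesic from $y$ to $\gamma zo$ passes within $10K$ of $o$. Translating by $u$ gives the lemma. ∎

We now verify $(\mathcal S^\Lambda)$. Let $\ell=\max_i|\gamma_i|$, and choose $D$ with $2c^2e^{-vD}\le\epsilon$. Given $W$, take $n\ge D+8K+\max_{g\in W}|g|$, and take $m$ such that $r:=m-n-\ell\ge D$.

The element $u=U_n^{-1}$ is uniform on $B_n$. Let $z$ be uniform on $B_r$ and independent of $u$, and let $\gamma$ be given by Lemma 14. Put
$$w=u\gamma z,\qquad V=w^{-1},\qquad\mathcal G=\{|u|>n-D,\ |z|>r-D\}.$$
By (4), $\mathbb P(\mathcal G)\ge1-\epsilon$. Note that
$$U_n^{-1}B_n=\{g:d(go,uo)\le n\},\qquad V^{-1}B_m=\{g:d(go,wo)\le m\}.$$

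*The two inclusions.* Since $d(uo,wo)\le m-n$, we have $V\in B_m$ and $U_n^{-1}B_n\subset V^{-1}B_m$. On $\mathcal G$ we also have $d(uo,wo)\ge m-n-D-2\ell$. For $g\in W$, Lemma 14 then gives
$$d(go,wo)\ge d(go,uo)+(m-n-D-2\ell)-20K.$$
Hence $V^{-1}B_m\cap W\subset U_n^{-1}\Lambda_n'$, where $\Lambda_n'=B_{n+D+2\ell+20K}$. By (4), $|\Lambda_n'|/|B_n|$ is bounded.

*The law of $V$.* Fix a value of $w$ and a geodesic $[o,wo]$. On $\mathcal G$, Lemma 14 with $g=e$ places $uo$ within $10K$ of a point of this geodesic. The distance of that point from $o$ lies in $[n-D-10K,\ n+10K]$. So any two possible points $uo$ are within $D+40K$ of each other.

There are thus at most $|B_{D+40K}|$ choices for $u$ and three for $\gamma$, and these determine $z$. By (4),
$$\mathbb P(V=t,\mathcal G)\le\frac{3|B_{D+40K}|}{|B_n||B_r|}\le\frac{3c^3e^{v\ell}|B_{D+40K}|}{|B_m|}.$$
All constants are independent of $W$, $n$ and $m$. ∎

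### 8.3 Proof of Proposition 11

In all three cases,
$$g\in\Xi_n\quad\Longleftrightarrow\quad|U_ng|-|U_n|\le n-|U_n|.\tag{10}$$

(1) We use automaton counting, as in [CF]. The ShortLex normal forms are geodesic, are closed under prefixes, and form an automatic structure on $G$ [E, Chapters 2 and 3]. Let $\delta$ be an integer such that each vertex on a side of a geodesic triangle is within $\delta$ of a vertex on the other two sides.

For each $s\in G$ and $j\in\mathbb Z$, automaticity implies that the normal forms of the elements $u$ with $|us|-|u|=j$ form a regular language. So there is a finite deterministic automaton whose paths from the initial state are exactly the normal forms, and whose state after reading $u$ determines $(|us|-|u|)_{s\in B_\delta}$. We keep only its accessible states.

Let $\mathbf M$ be the transition matrix. By (4), the powers of $e^{-v}\mathbf M$ are bounded. By Perron–Frobenius theory, they converge along the residue classes modulo some $p$.

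Fix an integer $r$. For $|u|>r+\delta$, let $u'$ be obtained by deleting the last $r+\delta+1$ letters of the normal form of $u$. If $|g|\le r$, a geodesic from $e$ to $ug$ passes within $\delta$ of $u'$. Therefore
$$|ug|-|u'|=\min_{s\in B_\delta}\big(|u's|-|u'|+|s^{-1}u'^{-1}ug|\big).$$
So the profile $(|ug|-|u|)_{g\in B_r}$ is determined by the state at $u'$ and the deleted letters. The number of elements of length $l$ with a given profile is thus a fixed linear combination of entries of $\mathbf M^{l-r-\delta-1}$. Multiplied by $e^{-vl}$, it is bounded and converges along the residue classes modulo $p$.

Sum over $l=n-j$, $j\ge0$, with weights $e^{-vj}$. Dominated convergence and (10) give the convergence of the law of $\Xi_n\cap B_r$ along residue classes. The period $p$ does not depend on $r$.

(2) Given its length, $U_n^{-1}$ is a uniform reduced word, and $n-|U_n|\xrightarrow{d}J$. The claim follows from (10).

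(3) By Roblin's theorem [Ro, Théorème 4.1.1], the measures $e^{-vr}\sum_{g\in B_r}\varepsilon_{go}$ converge weakly on $\mathbb X\cup\partial\mathbb X$, as $r\to\infty$, to a positive multiple of the Patterson–Sullivan measure. This gives (4). Applying the theorem at the radii $n-s$, $s\ge0$, also gives
$$(U_n^{-1}o,\ n-|U_n|)\xrightarrow{\ d\ }(\xi,J).$$
The functions $y\mapsto d(go,y)-d(o,y)$ extend continuously to the boundary, and $\mathbb P(b_\xi(g)=J)=0$. The claim follows from (10). ∎
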